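\documentclass[preprint,eqsecnum,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{\Large\bf Chiral fermions at the corner of a multiply warped spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the doubly warped brane world, a fermion assumed to live on a 4-brane
can be driven towards the standard model 3-brane by the coordinate
dependent brane tension, while its mirror partner moves away. We treat the
problem in the full bulk. For a six dimensional Dirac fermion with generic
couplings to the four walls, we prove that the massless spectrum consists of
exactly $|n|$ Weyl fermions of one chirality, where $n$ is a winding number
of the couplings. At large bulk mass they concentrate exponentially on an
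explicit subset of the walls. The coupling to the tension gives one fermion
on our brane and no mirror, and a further twist on one wall gives three
families. For any number $N$ of successive warpings we find wall couplings,
matched to the tensions, for which the whole spectrum is obtained by
separation of variables. There is one Weyl fermion, localized on our brane
uniformly in the moduli. Every other mode is heavier than
$2\sqrt{1+M\ell}$ times the warped curvature scale, where $M$ is the bulk
mass and $\ell$ the AdS radius. For $N\ge2$ this constant is optimal. The
construction uses the fewest fermion components possible.
\end{abstract}

\maketitle

\section{Introduction}

The Randall-Sundrum model \cite{RS} explains the gauge hierarchy by the
warping of a fifth dimension. A fermion in its bulk has a chiral zero mode,
whose position is controlled by the bulk mass \cite{GN,chang}. Choudhury and
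SenGupta extended the model by warping it repeatedly \cite{CS}. The extra
dimensions then form a box, and the standard model 3-brane is one of its
corners. Some of the walls have tensions which vary along them.

Koley, Mitra and SenGupta \cite{KMS} proposed to use this varying tension to
localize chiral fermions. They assumed that a six dimensional fermion is
already confined to one wall, and coupled the resulting five dimensional
field to the tension. Its left-handed zero mode then peaks on our brane. The
confinement to the wall was not derived, and the right-handed solution is
displaced but remains normalizable.

Later studies of this background put the fermion in the bulk, but without a
bulk mass \cite{DHS,HS,AC}. The zero mode of \cite{AC} is flat once the
warp factors are scaled out. Localization at an intersection has been
obtained in other backgrounds with position dependent bulk masses, for two
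flat branes in AdS$_6$ \cite{FM} and for domain walls in flat space
\cite{neuberger,CV,fukaya}. Corner states produced by boundary conditions
are known in flat space \cite{HWK}. Fujimoto {\it et al.} \cite{fujimoto}
classified the constant boundary conditions of a Dirac fermion on a flat
rectangle. They reported two chiral zero modes for one class, but did not
obtain three.

Here we use only a constant bulk mass and couplings on the walls, and
establish three results.
\begin{enumerate}
\item In six dimensions the number and chirality of the massless fermions
are fixed by a winding number. Mirror zero modes never occur, whatever the
warp factors and the bulk mass.
\item At large bulk mass these fermions concentrate where the chiral angle
of the wall coupling passes through zero. This derives the localization of
\cite{KMS} from the bulk, and extends it to any number of families.
\item For any number of warpings there is a separable model with exactly
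one Weyl fermion. We obtain its complete spectrum, a localization bound and
a sharp mass gap, and show that its field content is minimal.
\end{enumerate}

Our tools have known origins. The zero mode equation in six dimensions is
that of Jackiw and Rossi \cite{JR}, and a winding in the bulk has been used
to produce families on a vortex \cite{LT}. We count solutions with Vekua's
theory of generalized analytic functions \cite{vekua,MS}, and estimate
their decay with an exponential weight, following Agmon \cite{agmon}. The
separable model is a Witten deformation of the de Rham complex
\cite{witten}, which we separate as Cheeger did on cones \cite{cheeger}.
Fermion boundary conditions tied to a brane tension appear in five
dimensional supergravity \cite{BB}.

Section II describes the geometry, and Section III the fermion and its wall
couplings. The massless and massive modes are treated in Sections IV and V.

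\section{The model}

The doubly warped solution of \cite{CS} is
\beq
ds^2=\frac{\cosh^2kz}{\cosh^2k\pi}\left[e^{-2cy}\eta_{\mu\nu}dx^\mu dx^\nu
+R_y^2dy^2\right]+r_z^2dz^2,\qquad c=\frac{R_yk}{r_z\cosh k\pi},
\label{metric6}
\eeq
with $0\le y,z\le\pi$. We work on this fundamental region and treat the
walls as boundaries. Our brane is at $(y,z)=(\pi,0)$.

For $N$ extra dimensions, start from
$ds_5^2=\ell^2(\eta_{\mu\nu}dx^\mu dx^\nu+dr^2)/r^2$ with
$r_0\le r\le r_1$, and warp it successively:
\beq
ds^2_{4+j}=\cosh^2\!z_j\;ds^2_{3+j}+\ell^2dz_j^2,\qquad j=2,\dots,N .
\eeq
Each $z_j$ runs over a finite interval starting at $0$. The metric
(\ref{metric6}) is the case $N=2$, with $\ell=r_z/k$, $z_2=kz$ and
$r=\ell\cosh(k\pi)e^{cy}$. Put $\cos\theta_j=\sech z_j$, so that
$0\le\theta_j\le\Theta_j<\pi/2$. Then
\begin{align}
ds^2&=\frac{\ell^2}{\rho^2}\left(\eta_{\mu\nu}dx^\mu dx^\nu+dX^2\right),
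\qquad \rho=r\prod_{j=2}^N\cos\theta_j,\\
dX^2&=dr^2+r^2\left[d\theta_2^2+\cos^2\theta_2\,(d\theta_3^2+\cdots)\right].
\label{flat}
\end{align}
The metric $dX^2$ is flat space in spherical coordinates, with Cartesian
coordinates $X_1=\rho,X_2,\dots,X_N$. We call the box $\Omega$. Our brane is
the corner $r=r_1$, $\theta_j=0$, where $\rho$ is largest. The warp factor
there is $B_\pi=\ell/r_1$, so $1/r_1$ is the warped curvature scale, of
order TeV.

Let $\hat n$ be the outward unit normal of $\Omega$. In six dimensions the
walls $y=0$, $y=\pi$, $z=0$ and $z=\pi$ have tensions $V_0\sech kz$,
$-V_0\sech kz$, $0$ and $V_0\tanh k\pi$, where $V_0$ is the critical
tension. (The last is quoted with the opposite sign in \cite{CS}. It is
positive because the warp factor has a maximum there.) All four obey
\beq
V/V_0=-\hat n_1 . \label{tension}
\eeq
For general $N$ we take (\ref{tension}) as the definition of $V/V_0$.

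\section{Fermion localization}

Consider a bulk fermion $\Psi$ of constant mass $M\ge0$, and put $s=M\ell$.
The rescaling $\Psi=(\rho/\ell)^{(N+3)/2}\psi$ removes the spin connection.
The Dirac equation becomes
\beq
i\partial_t\psi=(-i\alpha^a\partial_a+Q)\psi,\qquad
Q=-i\alpha_j\frac{\partial}{\partial X_j}+\frac{s}{\rho}\,\beta_1 ,
\label{dirac}
\eeq
where $a=1,2,3$ and $j=1,\dots,N$. The $\alpha$'s are the matrices
$\Gamma^0\Gamma^A$, and $\beta_1=\Gamma^0$. The probability measure in the
extra dimensions is $|\psi|^2d^NX$.

We give $\psi$ a total of $2^{N+1}$ components. This is
$2^{\lceil N/2\rceil-1}$ Dirac spinors, so it is a single one in six
dimensions. We represent $\psi$ as a two-component spinor times a
differential form on $\Omega$. Let $\varepsilon_j=dX_j\wedge$ and
$\iota_j=\varepsilon_j^\dagger$, and let $\gamma$ be $-1$ on even forms and
$+1$ on odd forms. Then
\beq
\alpha^a=\sigma^a\gamma,\qquad \alpha_j=i(\varepsilon_j-\iota_j),\qquad
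\beta_j=-(\varepsilon_j+\iota_j)
\eeq
are mutually anticommuting Hermitian matrices of unit square. The bilinears
$\Psi^\dagger\beta_j\Psi$ are invariant under proper bulk Lorentz
transformations. The matrix $\gamma$ is the four dimensional chirality, and
it anticommutes with $Q$. Hence an even zero mode of $Q$ is a left-handed
Weyl fermion, and an odd one is right-handed. A pair of eigenvalues $\pm m$
is a Dirac fermion of mass $m$.

On the walls we add the term $\frac12\Psi^\dagger(\hat e\cdot\beta)\Psi$ to
the Hermitian form of the bulk action. Here $\hat e$ is a unit vector of
couplings, which may depend on position. Varying $\Psi^\dagger$ gives the
boundary condition
\beq
i(\hat e\cdot\beta)(\hat n\cdot\alpha)\,\psi=\psi . \label{bc}
\eeq
The matrix on the left commutes with the tangential $\alpha$'s and
anticommutes with $\hat n\cdot\alpha$. The condition therefore respects the
local Lorentz group of the wall and lets no current through it.

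For $N=2$ write $\hat e=(\cos\chi,\sin\chi)$ and $\Gamma_7=-i\beta_1\beta_2$.
The wall term is $\frac12\bar\Psi e^{i\chi\Gamma_7}\Psi$, and (\ref{bc}) is
the chiral bag condition \cite{HB} with chiral angle $\chi$.

The number of components cannot be lowered. Consider any multiplet of bulk
spinors, and $N$ walls meeting orthogonally at a corner. Suppose that on
wall $j$ the field must lie in a complex subspace $E_j$, which is invariant
under the Lorentz group of that wall and carries no normal current. In a
frame adapted to the corner, $E_j$ is then invariant under the boost
generators $\alpha^a$ and $\alpha_i$ $(i\ne j)$, and
$E_j\perp\alpha_jE_j$.

If some mode is continuous and nonzero at the corner, then
$E=\bigcap_jE_j\neq0$. This space is invariant under the three $\alpha^a$,
so $\dim E\ge2$. For $I\subset\{1,\dots,N\}$ put
$\alpha_I=\prod_{i\in I}\alpha_i$. If $j$ belongs to $I$ but not to $J$,
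then $\alpha_IE\subset\alpha_jE_j$ and $\alpha_JE\subset E_j$. The $2^N$
spaces $\alpha_IE$ are therefore mutually orthogonal. {\it With such wall
conditions, a fermion which is continuous and nonzero at the corner needs
at least $2^{N+1}$ components.}

\section{Massless modes}

We first take $N=2$ with general couplings, and then general $N$ with a
special coupling.

\subsection{Six dimensions: number of modes}

Put $\zeta=X_1+iX_2=re^{i\theta_2}$, $2\db=\partial_1+i\partial_2$ and
$\hat n_1+i\hat n_2=e^{i\varphi}$. In this subsection we allow any smooth
metric $e^{2A}\eta_{\mu\nu}dx^\mu dx^\nu+e^{2B}|d\zeta|^2$ on $\Omega$, and
any smooth scalar and pseudoscalar masses $M_1,M_2$. With
$\Psi=e^{-2A-B/2}\psi$, the mass term in $Q$ becomes
$\mu_1\beta_1+\mu_2\beta_2$, where $\mu=\mu_1+i\mu_2=e^B(M_1+iM_2)$.
Equation (\ref{dirac}) is the case $\mu=s/\rho$.

Both $Q$ and (\ref{bc}) are real in the basis of forms, so it suffices to
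count real solutions. Write
\beq
\psi_L=u_1-u_2\,dX_1\wedge dX_2,\qquad \psi_R=v_1dX_1-v_2dX_2,
\eeq
and set $u=u_1+iu_2$, $v=v_1+iv_2$. Then $Q\psi=0$ and (\ref{bc}) read
\begin{align}
2\db u&=\mu\bar u, & e^{i\varphi}u&=e^{i\chi}\bar u
\quad\text{on the walls},\label{left}\\
2\db v&=-\bar\mu\bar v, & e^{i\varphi}v&=e^{i(\pi-\chi)}\bar v
\quad\text{on the walls}.\label{right}
\end{align}
We require the modes to be continuous up to the walls. At each corner
$\zeta_i$ we impose
\beq
|\zeta-\zeta_i|^{1/2}\,|\psi|\to0 , \label{corner}
\eeq
which ensures that no current flows into the 3-branes.

Let $\chi$ be smooth on each closed wall. Go round the boundary
counterclockwise, in the order $z=0$, $y=\pi$, $z=\pi$, $y=0$. At the corner
$\zeta_i$ the angle $\varphi$ jumps by $\pi/2$, and $\chi$ jumps by some
$\delta_i$, defined modulo $2\pi$. We assume that no jump equals $\pi$, and
choose $|\delta_i|<\pi$. Bridging each jump by the shorter arc turns
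$e^{i\chi}$ into a closed loop, with winding number
\beq
n=\frac1{2\pi}\Big(\sum_{\rm walls}\int d\chi+\sum_{i=1}^4\delta_i\Big).
\label{winding}
\eeq

We use the Riemann-Roch theorem on the unit disc
(\cite{MS}, Theorem C.1.10; see also \cite{vekua}). Let $b\in L^3$ and let
$K$ be an integer. Consider the real linear map $U\mapsto\db U-b\bar U$,
from the functions in $W^{1,3}$ with $U=w^K\bar U$ on $|w|=1$, to $L^3$. It
has index $K+1$. It is injective for $K<0$ and surjective for $K\ge-1$. Its
kernel thus has real dimension $\max(K+1,0)$.

To bring (\ref{left}) to this form, note that $\ln\zeta$ ranges over a
rectangle. The Schwarz-Christoffel map takes it to the disc, with the
corners going to points $w_i$. Near them $|w-w_i|$ is comparable to
$|\zeta-\zeta_i|^2$. Define
\beq
G(w)=\prod_{i=1}^4(1-w/w_i)^{\xi_i/2},\qquad
\xi_i=\frac12-\frac{\delta_i}{\pi}\in\Big(-\frac12,\frac32\Big).
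\eeq
On the circle $w=e^{it}$, the phase $\arg G$ is periodic and jumps by
$-\pi\xi_i/2$ at $w_i$. The boundary condition fixes the phase of $u$ to be
$(\chi-\varphi)/2$ modulo $\pi$. This has the same jumps, and it increases
by $\pi(n-1)$ in one turn. Hence
\beq
\tfrac12(\chi-\varphi)-\arg G=\tfrac12(n-1)t+\vartheta(t),
\eeq
with $\vartheta$ periodic and H\"older continuous. Let $H$ be holomorphic in
the disc with ${\rm Im}\,H=\vartheta$ on the circle. By Privalov's theorem
$H$ is continuous on the closed disc. The substitution $u=Ge^HU$ gives
\beq
\db U=b\bar U,\qquad U=w^{n-1}\bar U\ \text{ on }|w|=1,\qquad
|b|=\tfrac12|\mu|\,|d\zeta/dw| . \label{disc}
\eeq
Since $d\zeta/dw=O(|w-w_i|^{-1/2})$, we have $b\in L^3$.

It remains to show that (\ref{corner}) is equivalent to $U\in W^{1,3}$. If
$U\in W^{1,3}$, then $U$ is continuous and
$u=O(|\zeta-\zeta_i|^{\xi_i})$, which implies (\ref{corner}). Conversely,
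(\ref{corner}) gives $U=O(|w-w_i|^{-1/4-\xi_i/2})=o(|w-w_i|^{-1})$. By
surjectivity for $K=0$, there is an $S\in W^{1,3}$, real on the circle, with
$\db S=b\bar U/U$. (The right side is set to zero where $U=0$.) Then
$\Phi=e^{-S}U$ is holomorphic and obeys the boundary condition in
(\ref{disc}). Schwarz reflection continues $\Phi$ across the circle, except
at the $w_i$. There it grows more slowly than a pole, so the singularities
are removable. Thus $U=e^S\Phi\in W^{1,3}$.

Equation (\ref{left}) therefore has $\max(n,0)$ independent solutions.
Equation (\ref{right}) has the same form with $\chi$ replaced by $\pi-\chi$,
which reverses the sign of $n$. {\it For every metric and bulk mass, the
numbers of massless left-handed and right-handed fermions are}
\beq
n_L=\max(n,0),\qquad n_R=\max(-n,0). \label{count}
\eeq
In particular, backreaction on the metric cannot produce a massless mirror
pair. If $\chi$ is constant on each wall, (\ref{winding}) gives $|n|\le1$.
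Several families thus require a coordinate dependent coupling.

\subsection{Six dimensions: position of the modes}

We return to $\mu=s/\rho\ge s/r_1$. Let $Z$ be the set of boundary points
at which the loop $e^{i\chi}$ passes through $1$. A corner belongs to $Z$
when its closed bridging arc contains $1$. Fix an open neighbourhood $O$ of
$Z$.

There is a smooth real function $\tau$ on $\overline\Omega$ such that
\beq
\cos\chi+\tau\sin\chi\le0\quad\text{on the walls outside }O. \label{tau}
\eeq
To see this, take a boundary point outside $Z$. The one or two limiting
values of $\chi$ there can be chosen in $(0,2\pi)$, less than $\pi$ apart.
They therefore lie in an interval $(\omega+\pi/2,\omega+3\pi/2)$ with
$|\omega|<\pi/2$. The constant $\tau=\tan\omega$ satisfies (\ref{tau}) near
that point. As the inequality is linear in $\tau$, a partition of unity
joins these constants.

Let $d$ be the Euclidean distance from $O$, and put
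\beq
g=e^{\kappa sd}-1,\qquad F=g\,(1-i\tau),\qquad
\kappa^{-1}=2r_1\max\sqrt{1+\tau^2}.
\eeq
By (\ref{left}), $2\db(u^2)=2\mu|u|^2$ in the bulk and
$e^{i\varphi}u^2=e^{i\chi}|u|^2$ on the walls. Apply Stokes' theorem to
$Fu^2$. Small arcs around the corners contribute nothing in the limit, by
(\ref{corner}). The real part gives
\beq
\int_\Omega\left[2\mu g|u|^2+{\rm Re}\,(2u^2\db F)\right]
=\oint g\,(\cos\chi+\tau\sin\chi)\,|u|^2\le0 .
\eeq
For $s\ge s_0=2r_1\max|\nabla\tau|$ we have
\beq
|2\db F|\le\sqrt{1+\tau^2}\,|\nabla g|+g|\nabla\tau|
\le\frac{s}{2r_1}(2g+1).
\eeq
Together these imply $\int g|u|^2\le\frac12\int|u|^2$ when $s>0$. The same
steps apply to $v$ with $F=-g(1+i\tau)$. {\it For $s\ge s_0$, every
normalized massless mode satisfies}
\beq
\int_\Omega e^{\kappa sd}\,|\psi|^2\,d^2X\le\frac32 . \label{decay}
\eeq
The constants $\kappa$ and $s_0$ depend on $O$, $\chi$ and the moduli, but
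not on $s$. The probability outside any fixed neighbourhood of $Z$ thus
falls exponentially with the bulk mass.

We can now derive the mechanism of \cite{KMS}. Near a plane wall with
outward normal along $X_1$, and for constant $M$ and $\chi$, equation
(\ref{left}) has the solution
\beq
u=e^{i\chi/2}\exp\left[M(X_1\cos\chi-X_2\sin\chi)\right].
\eeq
For $|\chi|<\pi/2$ this is bound to the wall, and it varies along the wall
like the zero mode of a five dimensional fermion of mass $M\sin\chi$. The
five dimensional mass used in \cite{KMS} is $\eta V_0\sech kz$. Writing
$\hat\eta=\eta V_0/M$, with $|\hat\eta|<1$, we therefore choose
\beq
\chi=-\frac\pi2,\quad \arcsin(\hat\eta\sech kz),\quad\frac\pi2,\quad\pi
\qquad\text{on}\qquad z=0,\quad y=\pi,\quad z=\pi,\quad y=0 . \label{kms}
\eeq
At $\hat\eta=0$ these are orbifold conditions for the commuting reflections
$\Gamma^y$ and $\Gamma^z\Gamma_7$. For every $\hat\eta$ we find $n=1$, so
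there is one left-handed fermion and no right-handed one.

For $\hat\eta=0$ the set $Z$ is the whole wall $y=\pi$. This is the
confinement assumed in \cite{KMS}. For $\hat\eta>0$ the set $Z$ is the
single corner $(\pi,0)$, and (\ref{decay}) localizes the fermion on our
brane in both extra dimensions. For $\hat\eta<0$ it moves to $(\pi,\pi)$.
No tuning is involved, since a small change of $\chi$ alters neither $n$
nor, for $\hat\eta\ne0$, the set $Z$.

Next take $\hat\eta>0$, and add to $\chi$ on the wall $y=\pi$ a smooth
function which rises from $0$ at $z=0$ to $4\pi$ at $z=z_*$ and is constant
afterwards. Then $n=3$, and $Z$ lies in the segment $0\le z\le z_*$ of that
wall. {\it One bulk Dirac fermion then gives exactly three left-handed
families. For small $z_*$ and sufficiently large $M$, all three are
localized as close to our brane as desired.} A rise of $2\pi(n-1)$ gives
$n$ families in the same way.

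\subsection{Any dimension: couplings matched to the tensions}

Now let $N$ be arbitrary and choose
\beq
\hat e=\hat n . \label{matched}
\eeq
By (\ref{tension}), the scalar part of the wall term is then
$-(V/2V_0)\bar\Psi\Psi$ on every wall. In six dimensions this is the choice
$\chi=\varphi$, for which $\cos\chi=-V/V_0$ and $n=1$.

With this choice (\ref{bc}) becomes $\iota_{\hat n}\psi=0$. Moreover,
\beq
Q=\rho^s(d+d^*)\rho^{-s}, \label{witten}
\eeq
where $d$ now denotes the exterior derivative and $d^*$ its adjoint for the
measure $\rho^{2s}d^NX$. The function
\beq
\psi_0\propto\rho^s=\Big(r\prod_j\sech z_j\Big)^s \label{zero}
\eeq
is therefore a left-handed zero mode, with its maximum on our brane. Section
V shows that there is no other zero mode. Reversing the sign of the
$\alpha^a$ gives a right-handed fermion with the same profile.

In the state $\psi_0$, the coordinates $r$ and $\theta_j$ are independent
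random variables, with densities proportional to $r^{2s+N-1}$ and
$\cos^{2s+N-j}\theta_j$. Extending their ranges to $[0,r_1]$ and $[0,\pi/2]$
can only increase the probability that $\rho$ lies below a given value. The
extended region is an orthant of a ball. On it $t=\rho^2/r_1^2$ has density
proportional to $t^{s-1/2}(1-t)^{(N-1)/2}$. Bounding the last factor by $1$,
we obtain for $0<x\le1$
\beq
{\rm Prob}\,(\rho\le xr_1)\le C\,x^{2s+1},\qquad
C=\frac{\Gamma(s+1+\frac N2)}{\Gamma(s+\frac32)\,\Gamma(\frac{N+1}2)} .
\eeq
The AdS distance $D$ from our brane obeys
$\cosh(D/\ell)=(r^2+r_1^2)/(2\rho r_1)\le r_1/\rho$. {\it Hence, for all
$N$, all $M\ge0$ and all moduli,}
\beq
{\rm Prob}\,(D\ge D_0)\le C\,\big[\sech(D_0/\ell)\big]^{2M\ell+1}.
\label{uniform}
\eeq
The constant $C$ grows only like $s^{(N-1)/2}$. Unlike (\ref{decay}), this
bound is unchanged when the other walls are moved arbitrarily far away.

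\section{Massive modes}

We keep the coupling (\ref{matched}). By (\ref{witten}) we must diagonalize
$d+d^*$ on forms with vanishing normal part. We build $\Omega$ from a point
by adding the coordinates in the order $\theta_N,\dots,\theta_2,r$. By
(\ref{flat}), each step takes a box $Y$ of dimension $q$ to
\beq
Y'=[t_0,t_1]\times Y,\qquad dY'^2=dt^2+f(t)^2dY^2,
\eeq
and multiplies the weight by $f^{2s}$. Here $f=\cos t$ for an angle, and
$f=t$ for the radius.

Suppose that the square integrable forms on $Y$ have an orthogonal basis
consisting of the constant function and of pairs $(\omega,\tilde\omega)$
with
\beq
d\omega=\lambda\tilde\omega,\qquad d^*\tilde\omega=\lambda\omega,\qquad
\lambda>0 . \label{pair}
\eeq
Suppose also that these forms are smooth up to the boundary and obey the
boundary condition. This is true for a point. We show that it passes from
$Y$ to $Y'$.

Take a pair in which $\omega$ has degree $p$, and put $h_p=f^{2s+q-2p}$. The
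pair generates the forms $u\,\omega$,
$a\,dt\wedge\omega+v\,\tilde\omega$ and $E\,dt\wedge\tilde\omega$, where
$u,a,v,E$ are functions of $t$. The weight in the norm is $h_p$ for $u$ and
$a$, and $h_{p+1}$ for $v$ and $E$. The boundary condition is $a=E=0$ at both
ends. Directly from (\ref{pair}),
\begin{align}
d(u\omega)&=u'dt\wedge\omega+\lambda u\tilde\omega,\nonumber\\
d(a\,dt\wedge\omega+v\tilde\omega)&=(v'-\lambda a)\,dt\wedge\tilde\omega,
\nonumber\\
d^*(a\,dt\wedge\omega+v\tilde\omega)&=
\left[-(h_pa)'/h_p+\lambda v/f^2\right]\omega,\nonumber\\
d^*(E\,dt\wedge\tilde\omega)&=-(\lambda E/f^2)\,dt\wedge\omega
-\left[(h_{p+1}E)'/h_{p+1}\right]\tilde\omega .
\end{align}
With $U=h_{p+1}E$, new pairs with eigenvalue $\Lambda$ arise from two
regular Sturm-Liouville problems:
\begin{align}
-\frac{(h_pu')'}{h_p}+\frac{\lambda^2}{f^2}u&=\Lambda^2u,&
u'(t_0)=u'(t_1)&=0,\label{SLN}\\
-h_{p+1}\Big(\frac{U'}{h_{p+1}}\Big)'+\frac{\lambda^2}{f^2}U&=\Lambda^2U,&
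U(t_0)=U(t_1)&=0.\label{SLD}
\end{align}
The first gives the pair $(u\omega,\,d(u\omega)/\Lambda)$. The second gives
$(d^*T/\Lambda,\,T)$ with $T=E\,dt\wedge\tilde\omega$. These forms are smooth,
obey the boundary condition and are mutually orthogonal.

They are complete in degrees $p$ and $p+2$ by Sturm-Liouville theory. In
degree $p+1$, let $a\,dt\wedge\omega+v\tilde\omega$ be orthogonal to all of
them. The solutions of (\ref{SLD}) span a dense subspace of $H^1_0$, so
$v'=\lambda a$ weakly. The form is then $d(v\omega/\lambda)$ with
$v\in H^1$. The solutions of (\ref{SLN}) span a dense subspace of $H^1$, so
the form is orthogonal to itself and vanishes.

The constant function on $Y$ generates the forms $u$ and $a\,dt$, and leads
to (\ref{SLN}) with $p=\lambda=0$. Its lowest solution is the constant on
$Y'$. The others give pairs, which are complete because every $a\in L^2$ is
the derivative of a function in $H^1$. This finishes the induction.

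We now have a complete set of smooth eigenfunctions of $Q$. In particular,
$Q$ is essentially self-adjoint on the smooth spinors obeying (\ref{bc}).
{\it The spectrum consists of the single Weyl fermion (\ref{zero}) and of
Dirac fermions whose masses $m$ are the values of $\Lambda>0$ at the last
step.}

In six dimensions the solutions are explicit. Put $\nu^2=s^2+\lambda^2$. The
angular functions are
${}_2F_1(\frac{s+\nu}2,\frac{s-\nu}2;\frac12;\tanh^2kz)$, where either
$\nu=s$, or $\nu>s$ and
\beq
{}_2F_1\Big(1+\frac{s+\nu}2,\,1+\frac{s-\nu}2;\,\frac32;\,\tanh^2k\pi\Big)=0 .
\eeq
The radial functions $u$ and $U$ are $r^{-s}$ and $r^{s}$ times Bessel
functions of order $\nu$. Define $\hat J_\nu(x)=xJ_\nu'(x)-sJ_\nu(x)$, and
$\hat Y_\nu$ likewise. The masses are the positive roots of
\begin{align}
\hat J_\nu(mr_0)\hat Y_\nu(mr_1)&=\hat J_\nu(mr_1)\hat Y_\nu(mr_0),\\
J_\nu(mr_0)Y_\nu(mr_1)&=J_\nu(mr_1)Y_\nu(mr_0)\qquad(\nu>s\text{ only}).
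\end{align}

We next bound the masses for any $N$. The Rayleigh quotients of (\ref{SLN})
and (\ref{SLD}) give
\beq
\Lambda^2\ge\lambda^2/\max f^2 . \label{inherit}
\eeq
So we need only examine the pairs generated by the constant function. Put
$\sigma=s+q/2$ and $g=f^\sigma u'$. Differentiating (\ref{SLN}) shows that
$g$ vanishes at both ends and satisfies
\beq
-g''+\mathcal Vg=\Lambda^2g,\qquad
\mathcal V=\begin{cases}\sigma(\sigma+1)\tan^2t+\sigma&\text{for an angle},\\
\sigma(\sigma+1)/t^2&\text{for the radius}.\end{cases}
\eeq

For an angle, $g_0=\sin t\,\cos^{\sigma+1}t$ solves this equation with
$\Lambda^2=4(\sigma+1)$. It vanishes at $0$ and is positive on $(0,\Theta]$,
where $\Theta<\pi/2$ is the end of the interval. If $g>0$ is the lowest
Dirichlet solution, integration by parts gives
\beq
\left[\Lambda^2-4(\sigma+1)\right]\int_0^\Theta gg_0\,dt
=-g'(\Theta)g_0(\Theta)>0 .
\eeq
Since $f\le1$ at every angular step, (\ref{inherit}) shows that all nonzero
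angular eigenvalues satisfy $\lambda^2>4(s+1)$.

At the radial step, these pairs give $m^2r_1^2>4(s+1)$ by (\ref{inherit}).
The constant function gives $m^2r_1^2>\pi^2+s(s+1)$, which also exceeds
$4(s+1)$. {\it For all $N$ and all moduli, every massive mode therefore
obeys}
\beq
m>\frac{2B_\pi}{\ell}\sqrt{1+M\ell}\, . \label{gap}
\eeq

For $N\ge2$, no larger bound holds for all moduli. Take as trial function
$\sin^2\theta_N$ minus its mean. Let $\Theta_N\to\pi/2$, $r_0\to r_1$, and
the other $\Theta_j\to0$. With weight $\cos^{2s}\theta$ on $[0,\pi/2]$, the
function $\sin^2\theta-1/(2s+2)$ is an eigenfunction with eigenvalue
$4(s+1)$. The Rayleigh quotient therefore tends to $4(s+1)/r_1^2$.

Finally, consider the values of the modes on our brane. The $N$ wall normals
there span all directions, so $\iota_{\hat n}\psi=0$ leaves only forms of
degree zero. Every right-handed component thus vanishes on the brane. The
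modes of degree zero, however, are products of solutions of (\ref{SLN}), and
a nontrivial solution cannot vanish at an end point together with its
derivative. In \cite{KMS} the massive modes were expected to be unobservable
because they peak away from the brane. In the present model one tower always
reaches the brane, and its effects at low energy are limited by the gap
(\ref{gap}).

\section{Conclusion}

A constant bulk mass and couplings on the walls suffice to place chiral
fermions on the standard model corner of a multiply warped spacetime. In six
dimensions, (\ref{count}) gives their number and excludes mirror zero modes,
while (\ref{decay}) gives their position. The coupling to the brane tension
proposed in \cite{KMS} is a case with winding number one, and winding number
three gives three families from one bulk field. For any number of warpings,
the couplings (\ref{matched}) give one Weyl fermion with the minimal number
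of bulk components, the localization bound (\ref{uniform}) and the gap
(\ref{gap}).

These results concern a free fermion on a given background. General wall
couplings have been treated only in six dimensions, and the gap has been
proved only for the matched couplings. When the fermions are gauged, their
anomalies, including those localized on the walls, must be cancelled
separately.

\begin{thebibliography}{99}
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 3370
(1999).
\bibitem{GN} Y. Grossman and M. Neubert, Phys. Lett. B {\bf 474}, 361 (2000).
\bibitem{chang} S. Chang, J. Hisano, H. Nakano, N. Okada and M. Yamaguchi,
Phys. Rev. D {\bf 62}, 084025 (2000).
\bibitem{CS} D. Choudhury and S. SenGupta, Phys. Rev. D {\bf 76}, 064030
(2007).
\bibitem{KMS} R. Koley, J. Mitra and S. SenGupta, arXiv:0804.1019.
\bibitem{DHS} A. Das, R. S. Hundi and S. SenGupta, arXiv:1105.1064.
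\bibitem{HS} R. S. Hundi and S. SenGupta, arXiv:1111.1106.
\bibitem{AC} M. T. Arun and D. Choudhury, arXiv:1501.06118.
\bibitem{FM} A. Flachi and M. Minamitsuji, arXiv:0903.0133.
\bibitem{neuberger} H. Neuberger, arXiv:hep-lat/0303009.
\bibitem{CV} B. D. Callen and R. R. Volkas, arXiv:1211.5349.
\bibitem{fukaya} H. Fukaya, T. Onogi, S. Yamamoto and R. Yamamura,
arXiv:1607.06174.
\bibitem{HWK} K. Hashimoto, X. Wu and T. Kimura, arXiv:1702.00624.
\bibitem{fujimoto} Y. Fujimoto, K. Hasegawa, K. Nishiwaki, M. Sakamoto and
K. Tatsumi, arXiv:1609.01413; arXiv:1609.04565.
\bibitem{JR} R. Jackiw and P. Rossi, Nucl. Phys. B {\bf 190}, 681 (1981);
E. J. Weinberg, Phys. Rev. D {\bf 24}, 2669 (1981).
\bibitem{LT} M. V. Libanov and S. V. Troitsky, Nucl. Phys. B {\bf 599}, 319
(2001).
\bibitem{vekua} I. N. Vekua, {\it Generalized Analytic Functions}
(Pergamon, 1962).
\bibitem{MS} D. McDuff and D. Salamon, {\it J-holomorphic Curves and
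Symplectic Topology}, 2nd ed. (AMS, 2012).
\bibitem{agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{witten} E. Witten, J. Diff. Geom. {\bf 17}, 661 (1982).
\bibitem{cheeger} J. Cheeger, J. Diff. Geom. {\bf 18}, 575 (1983).
\bibitem{BB} J. Bagger and D. V. Belyaev, Phys. Rev. D {\bf 67}, 025004
(2003).
\bibitem{HB} P. Hrasko and J. Balog, Nucl. Phys. B {\bf 245}, 118 (1984).
\end{thebibliography}
\end{document}
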